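\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{cons}[defn]{Construction}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[defn]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\angles}[1]{\langle #1\rangle}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trunc}{trunc}
\DeclareMathOperator{\pdim}{pdim}
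\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[Short free resolutions of truncations]{Short free resolutions of\\ truncations of arbitrary modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cranton Heller resolved truncations of the total coordinate ring of a smooth projective toric variety $X$ by cellular complexes of length at most $\dim X$. We pass from the ring to every finitely generated graded module. Our truncations are functorial submodules defined by a single polyhedron, and they eventually have explicit free resolutions of length $\dim X$, which is best possible. We also determine the optimal length on every toric variety without torus factors. It equals $\dim X$ exactly when $X$ is simplicial.
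\end{abstract}

\maketitle

Let $Q$ be a finitely generated graded module over the coordinate ring of $\PP^n$, with homogeneous maximal ideal $\mathfrak m$. The submodules $\mathfrak m^mQ$ depend functorially on $Q$, define the same sheaf as $Q$, and have projective dimension at most $n$ once $m$ is large.

Over the total coordinate ring $S$ of a toric variety $X$, Hilbert's bound on projective dimension exceeds $\dim X$ by the rank of the class group, so a truncation has more work to do. For $X$ smooth and projective and $d$ nef, Cranton Heller defined an ideal $\trunc_d(S)$ by rounding up the points in the polytope $P_d$ of exponents of degree $d$. She resolved it by a cellular complex on $P_d$, and identified that complex with a Fourier--Mukai transform for the resolution of the diagonal of Hanlon, Hicks, and Lazarev \cite[Theorems~2.5 and~5.1]{CH25}. She also found that the corresponding transform of another module can have higher homology for all large multiples of an ample class \cite[Example~6.7]{CH25}.

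We obtain short free resolutions for truncations of all modules by bending $P_d$, so that its points no longer share a degree. The bent polytope is the lower boundary of a polyhedron $\Pi$.

\begin{thm*}[\ref{thm:main}]
Let $X$ be a projective simplicial toric variety and $h$ an ample Cartier class. There is an explicit polyhedron $\Pi$ (see Lemma~\ref{lem:exist}) such that, for every finitely generated graded $S$-module $Q$, the submodule
\[\tau_mQ=\angles{x^{\ce\gamma}:\gamma\in m\Pi}\cdot\bigoplus_{j\in\ZZ}Q_{jh}\]
\begin{itemize}
\item is functorial in $Q$ and defines the same sheaf as $Q$,
\item has an explicit finite free resolution of length at most $\dim X$ for $m\gg0$ (see Construction~\ref{cons:G}),
\item has projective dimension exactly $\dim X$ for $m\gg0$, if $X$ is smooth and $\widetilde Q\neq0$,
\item has a cellular resolution on a bent copy of $P_h$ for all $m\geq1$, if $Q=S$.
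\end{itemize}
\end{thm*}

On $\PP^n$ with $h$ the hyperplane class we recover $\mathfrak m^mQ$. In general the bending cannot be avoided. If $X$ is smooth and projective but not a product of projective spaces, there is a cyclic module $Q$ for which $\trunc_d(S)Q$ has projective dimension greater than $\dim X$ for every ample $d$. On the same varieties no truncation by submodules is exact (Theorem~\ref{thm:flat}).

By adding truncations made one affine chart at a time, we remove the hypotheses that $X$ be projective and simplicial. Write $|\sigma|$ for the number of rays of a cone $\sigma$.

\begin{thm*}[\ref{thm:general}]
Let $X$ be any toric variety without torus factors, and put
\[g=\dim X+\max_\sigma\,(|\sigma|-\dim\sigma).\]
\begin{itemize}
\item There is a sequence of subfunctors of the identity which preserve the associated sheaf and eventually take each finitely generated graded module to one of projective dimension at most $g$.
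\item Some module has no submodule with the same sheaf and projective dimension less than $g$.
\end{itemize}
\end{thm*}

Short \emph{virtual} resolutions, which may have irrelevant homology, were introduced by Berkesch, Erman, and Smith \cite{BES20} and exist on all smooth projective toric varieties \cite{HHL24,BE24}. Our complexes are acyclic and resolve submodules of the given module. Earlier results of this kind restrict either the variety or the module. Truncations on products of projective spaces are treated in \cite{EES15,BCS21}. For a monomial ideal $I$, Yang proved that the intersection of $I$ with a large bracket power of the irrelevant ideal has projective dimension at most $\dim X$ \cite{Yan21}. Corollary~\ref{cor:ideal} is an analogue for all homogeneous ideals. Yang has also found submodules of the coordinate ring of the diagonal with short linear resolutions \cite[Corollary~1.2]{Yan26}. Favero, Sapronov, and Stevanovich extended Cranton Heller's description for nef line bundles to toric stacks \cite{FSS26}.

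Several ingredients are borrowed. The ceiling labels and the convexity argument in Theorem~\ref{thm:cellular} come from \cite{CH25}. The periodic arrangement and the differential in Construction~\ref{cons:F} are modeled on \cite{BPS01,HHL24}, in the form given in \cite{CH25,BCSY25}. The choice of $\Pi$ is suggested by fiber polytopes and toric Chow quotients \cite{BiS92,KSZ91}, and by flattening through blowing up \cite{RG71}, here at the vertex of the affine cone over $X$. The use of Rees modules to study asymptotic depth follows Brodmann \cite{Bro79}.

The proof works on a torus of dimension $\dim X+1$, one more than in \cite{CH25}. We show that the resulting complex is exact near each vertex of $\Pi$ for any module of coefficients (Lemma~\ref{lem:local}), and that its last term cancels (Lemma~\ref{lem:top}). We do not give a formula for how large $m$ must be, and our resolutions need not be minimal.

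\section{Notation}

Let $X$ be a normal toric variety of dimension $n\geq1$ over a field $\kk$, whose $r$ rays span the ambient space of its fan. We follow \cite{CLS11} for standard facts. View the character lattice $M$ inside $\ZZ^r$, so that $S=\kk[x_1,\ldots,x_r]$ is graded by $\Cl X=\ZZ^r/M$. The letter $Q$ always denotes a finitely generated graded $S$-module. Floors, ceilings, and inequalities of vectors are taken coordinatewise.

We identify a cone $\sigma$ of the fan with the set of indices of its rays. The projection $M_\RR\to\RR^\sigma$ has rank $\dim\sigma$. Let $\mathbf 1_I$ be the indicator vector of $I\subseteq\{1,\ldots,r\}$, and let $\hat\sigma$ be the indicator vector of the complement of $\sigma$. The monomials $x^{\hat\sigma}$ generate the irrelevant ideal $B$, and the sections of $\widetilde Q$ on the chart of $\sigma$ are $Q[x^{-\hat\sigma}]_0$.

For $d=\deg x^\alpha$ put $P_d=(\alpha+M_\RR)\cap\RR^r_{\geq0}$. If $X$ is complete and $d$ is nef and Cartier, then $P_d$ is a polytope with vertices in $\alpha+M$. If $d$ is also ample, the sets $\{i:\gamma_i=0\}$ for $\gamma\in P_d$ are exactly the cones of the fan, and the vertices give the maximal cones.

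When $X$ is complete we fix a homomorphism $\Cl X\to\ZZ$ which is positive on the degrees of the variables. Its value on the degree of a homogeneous element is the \emph{weight} of that element.

\section{Construction of truncations}\label{sec:trunc}

Fix a lattice $\Lambda$ with $M\subseteq\Lambda\subseteq\ZZ^r$. Put $L=\Lambda_\RR$ and $C=L\cap\RR^r_{\geq0}$, and let $\ell_1,\ldots,\ell_r\in L^*$ be the coordinate functions. Set
\[Q^\Lambda=\bigoplus_{d\in\Lambda/M}Q_d,\qquad R=S^\Lambda.\]
The $\kk$-algebra $R$ is finitely generated, and each component of $Q$ for the coarser grading by $\ZZ^r/\Lambda$ is a finitely generated $R$-module.

A \emph{$\Lambda$-polyhedron} is a polyhedron $\Pi=\conv(\cV)+C$ whose vertex set $\cV$ is a finite nonempty subset of $C\cap\Lambda$. We write $e=|\cV|$ and $\bb=\angles{x^v:v\in\cV}$.

\begin{defn}
For $m\geq1$ let $\bb_m=\angles{x^{\ce\gamma}:\gamma\in m\Pi}$. The $m$th \emph{truncation of $Q$ along $\Pi$} is the submodule $\tau_mQ=\bb_mQ^\Lambda$ of $Q$.
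\end{defn}

This is a subfunctor of the identity, and it preserves surjections. For a homogeneous ideal $I$ we have $\tau_m(S/I)=\bb_m(S/I)$.

\begin{lem}\label{lem:basic}
Let $\Pi$ be a $\Lambda$-polyhedron.
\begin{enumerate}
\item If $m\geq e$ then $(m+1)\Pi=\bigcup_{v\in\cV}(v+m\Pi)$, and so $\tau_{m+1}Q=\bb\,\tau_mQ$.
\item If $\Pi$ contains a positive multiple of $w\in C\cap\Lambda$ then $(Q/\tau_mQ)[x^{-w}]_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Convexity gives $v+m\Pi\subseteq(m+1)\Pi$. Conversely, a point of $(m+1)\Pi$ lies in $\sum a_vv+C$ with $a_v\geq0$ and $\sum a_v=m+1$, and some $a_v$ is at least $1$. For (2), a fraction $q/x^{jw}$ of degree $0$ has $q\in Q^\Lambda$, and $\bb_m$ contains a power of $x^w$.
\end{proof}

Choose a finite set $\cL\subset L^*$ of forms which are integral on $\Lambda$, including $\ell_1,\ldots,\ell_r$, such that
\[\Pi=\{\gamma\in L:\ell(\gamma)\geq a_\ell\text{ for }\ell\in\cL\},\qquad a_\ell=\min_\Pi\ell.\]
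Each $\ell\in\cL$ is nonnegative on $C$, and each $a_\ell$ is a nonnegative integer. The hyperplanes on which the nonzero $\ell\in\cL$ take integer values divide $L$ into relatively open polytopes, which we call \emph{cells}. The lattice $\Lambda$ acts freely on the cells with finitely many orbits, and every $m\Pi$ is a subcomplex.

The floor and ceiling of each $\ell\in\cL$ are constant on a cell $c$. In particular $\fl c,\ce c\in\ZZ^r$ are defined. If $c'$ is a face of $c$ then
\begin{equation}\label{eq:faces}
\fl{\ell(c)}\leq\fl{\ell(c')}\quad\text{and}\quad\ce{\ell(c')}\leq\ce{\ell(c)}\qquad\text{for all }\ell\in\cL.
\end{equation}

Our main case is $\Lambda=\Lambda_h=\deg^{-1}(\ZZ h)$, with $X$ complete and $h$ a nonzero nef Cartier class. Then $\dim L=n+1$, the cone $C$ is spanned by $P_h$, and $C\cap M_\RR=0$. We call a $\Lambda_h$-polyhedron $\Pi$ a \emph{truncated cone} if $0\notin\Pi$ and $C\setminus\Pi$ is bounded.

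\begin{thm}\label{thm:cellular}
Let $\Pi$ be a truncated cone, and let $D_m$ be the set of points where rays from the origin enter $m\Pi$. Then $D_m$ is a finite subcomplex homeomorphic to $P_h$. With the label $x^{\ce c}$ on each cell $c$, it supports a cellular resolution of $\bb_m$, of length $\dim P_h\leq n$.
\end{thm}

\begin{proof}
The function $\nu=\min\{\ell/a_\ell:a_\ell>0\}$ is continuous, homogeneous, and positive on $C\setminus0$. Inside $C$ we have $m\Pi=\{\nu\geq m\}$ and $D_m=\{\nu=m\}$. So $D_m$ is a union of faces of $m\Pi$, and radial projection identifies it with $P_h$.

A cell satisfies an integral upper bound on a coordinate exactly when all its vertices do. Its label is therefore the least common multiple of their labels. The retraction $\gamma\mapsto m\gamma/\nu(\gamma)$ of $m\Pi$ onto $D_m$ increases no coordinate, so the vertex labels generate $\bb_m$. For the same reason, given $\beta\in\ZZ^r$, the subcomplex $\{\gamma\in D_m:\gamma\leq\beta\}$ of cells with labels dividing $x^\beta$ is a retract of the convex set $\{\gamma\in m\Pi:\gamma\leq\beta\}$. It is thus empty or acyclic, which is the criterion of \cite[Proposition~1.2]{BS98} for a cellular resolution.
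\end{proof}

The flat choice $\Pi=P_h+C$ gives $\bb_m=\trunc_{mh}(S)$ and recovers \cite[Theorem~2.5]{CH25}. For other modules we need a condition on the normal fan. Let $N_v\subseteq L^*$ be the cone of forms whose minimum on $\Pi$ is attained at the vertex $v$. Call $J\subseteq\{1,\ldots,r\}$ a \emph{basis} if $(\ell_j)_{j\in J}$ is a basis of $L^*$, and write $\cone(J)$ for the cone these forms span.

\begin{defn}\label{def:adm}
A $\Lambda$-polyhedron is \emph{admissible} if
\begin{itemize}
\item[(A1)] $L$ contains a vector with all coordinates positive,
\item[(A2)] for each vertex $v$ and basis $J$, either $N_v\subseteq\cone(J)$ or these two cones have disjoint interiors,
\item[(A3)] for each vertex $v$, the forms $\ell_i$ with $v_i=0$ are linearly independent.
\end{itemize}
\end{defn}

\begin{cons}\label{cons:Pi}
Assume (A1). For $\beta\in\ZZ^r$ let $C_\beta=\{\gamma\in L:\gamma\geq\beta\}$, a nonempty rational polyhedron with recession cone $C$. Define the Minkowski sum
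\[\Pi_0=a\sum_{I\subseteq\{1,\ldots,r\}}\left(C_{\mathbf 1_I}+C_{-\mathbf 1_I}\right),\]
where $a$ is a positive integer chosen so that the vertices lie in $\Lambda$. Since $C_\beta+C_{-\beta}\subseteq C$, this is a $\Lambda$-polyhedron.
\end{cons}

\begin{lem}\label{lem:exist}
Assume \textup{(A1)}.
\begin{enumerate}
\item If $P$ is a polytope with vertices in $C\cap\Lambda$ then $\Pi_0+P$ satisfies \textup{(A2)}.
\item If $w\in C$ and the $\ell_i$ with $w_i=0$ are independent, then $\Pi_0$ contains a positive multiple of $w$.
\end{enumerate}
If $X$ is projective and simplicial, $h$ is ample and Cartier, and $\Lambda=\Lambda_h$, then \textup{(A1)} holds and $\Pi=\Pi_0+P_h$ is an admissible truncated cone.
\end{lem}

\begin{proof}
Let $I$ be the complement of a basis $J$. The inequalities of $C_{-\mathbf 1_I}$ which are tight at $0$ are those indexed by $J$. Hence $0$ is a vertex of $C_{-\mathbf 1_I}$ with normal cone $\cone(J)$. The normal cone at a vertex of a Minkowski sum lies in the normal cone at a vertex of each summand, which proves (1).

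For (2), given $I$, use independence to find $\gamma\in L$ which agrees with $\mathbf 1_I$ in the coordinates where $w$ vanishes. For large $t$ we have $tw\pm\gamma\in C_{\pm\mathbf 1_I}$, and these two points add to $2tw$. Now sum over $I$.

In the last situation, a relative interior point of $P_h$ gives (A1). The zero coordinates of any nonzero point of $C$ form a cone of the fan. That cone is simplicial, so the corresponding $\ell_i$ are independent already on $M_\RR$. Since $0\notin\Pi$, this gives (A3). By (2) it also shows that $\Pi$ contains a positive multiple of each vertex of $P_h$. Thus $tP_h+C\subseteq\Pi$ for large $t$, and $C\setminus\Pi$ is bounded.
\end{proof}

Admissibility enters the proof of exactness only through the next lemma. For $\beta\in\ZZ^r$ consider the subcomplex $Y_\beta=\{\gamma\in L:\gamma\leq\beta\}$.

\begin{lem}\label{lem:peak}
Let $v$ be a vertex of an admissible polyhedron and let $\beta\in\ZZ^r$. There is a $0$-cell $p\in Y_\beta$ at which every form in $N_v$ attains its maximum on $Y_\beta$, and such that $p_i=\beta_i$ whenever $v_i=0$.
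\end{lem}

\begin{proof}
Pick $\varphi$ in the interior of $N_v$ and outside every proper subspace spanned by some of the $\ell_i$. It is nonnegative on $C$, so it is a nonnegative combination of the $\ell_i$ and is bounded above on $Y_\beta$. By (A1) the polyhedron $Y_\beta$ is nonempty, so $\varphi$ has a maximum at some point $p$.

By Farkas' lemma and Carath\'eodory's theorem, $\varphi$ is a positive combination of independent forms $\ell_j$, $j\in J$, with $p_j=\beta_j$. The choice of $\varphi$ forces $J$ to be a basis. Hence $p$ is a $0$-cell, and $N_v\subseteq\cone(J)$ by (A2). Every form in $\cone(J)$ is maximized on $Y_\beta$ at $p$.

If $v_i=0$ then $\ell_i\in N_v$, so $\ell_i=\sum_{j\in J}b_j\ell_j$ with $b_j\geq0$. Evaluating at $v$ shows that $b_j=0$ unless $v_j=0$. Now (A3) gives $i\in J$, so $p_i=\beta_i$.
\end{proof}

\section{Cellular complex of a module}

Let $\Pi$ be a $\Lambda$-polyhedron. Orient the cells compatibly with translation by $\Lambda$, giving all cells of top dimension the same orientation, and let $\varepsilon$ be the incidence function. To a cell $c$ attach the $R$-submodule
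\[V^m_c=\sum_{\lambda\in\Lambda,\ c+\lambda\subseteq m\Pi}x^{\fl c+\lambda}\,Q^\Lambda\ \subseteq\ Q.\]
It depends only on the orbit of $c$. If $c'$ is a face of $c$ then $x^{\fl{c'}-\fl c}V^m_c\subseteq V^m_{c'}$, because $m\Pi$ is closed.

\begin{cons}\label{cons:F}
Let $F^m_\bullet$ be the complex of graded free $S$-modules with terms
\[F^m_i=\bigoplus_{[c]}S\left(-\deg x^{\ce c-\fl c}\right)\otimes_\kk V^m_c,\]
where $[c]$ runs over the $\Lambda$-orbits of $i$-cells and $S$ acts on the left factor. The differential is
\[\partial\big(s\otimes q\,[c]\big)=\sum_{c'\text{ a facet of }c}\varepsilon(c,c')\;x^{\ce c-\ce{c'}}s\otimes x^{\fl{c'}-\fl c}q\;[c'].\]
The augmentation $F^m_0\to Q$ sends $s\otimes q\,[c]$ to $sx^{\ce c-\fl c}q$.
\end{cons}

These maps are homogeneous and independent of the representative $c$. The product of the monomials along a chain of faces depends only on the ends of the chain, so consecutive maps compose to zero. The image of the augmentation is the sum of the $Sx^{\ce c}Q^\Lambda$ over the $0$-cells $c$ of $m\Pi$. By \eqref{eq:faces} this is $\tau_mQ$.

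The complex $F^m_\bullet$ has length at most $\dim L$, and its terms usually have infinite rank. In the main case we cut it down as follows.

\begin{cons}\label{cons:G}
Let $\Pi$ be a truncated cone, and let $b$ be one more than the largest weight of a monomial $x^v$ with $v\in\cV$. Let $F'_\bullet\subseteq F^m_\bullet$ be generated by the homogeneous elements of weight at most $bm$. Each $F'_i$ is a free summand of $F^m_i$ of finite rank. Define $G^m_\bullet$ to be
\[F'_0\longleftarrow F'_1\longleftarrow\cdots\longleftarrow F'_{n-1}\longleftarrow F'_n/\partial F'_{n+1}\longleftarrow0.\]
\end{cons}

Both constructions are functorial in $Q$. To compare different values of $m$, note that $x^vV^m_c\subseteq V^{m+1}_c$ for $v\in\cV$. Since $m\Pi$ is a union of cells, Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:V}
V^{m+1}_c=\sum_{v\in\cV}x^vV^m_c\quad\text{and}\quad V^m_c\subseteq\bb^{m-e}Q\qquad\text{for }m\geq e.
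\end{equation}
Let $z_v$ be the map of augmented complexes which is $1\otimes x^v\colon F^m_\bullet\to F^{m+1}_\bullet$ and $x^v\colon\tau_mQ\to\tau_{m+1}Q$. Let $R$ act by multiplication on the right factors of $F^m_\bullet$ and on $\tau_mQ$.

\begin{lem}\label{lem:fg}
The sum over $m\geq1$ of the complexes $0\gets\tau_mQ\gets F^m_\bullet$ is a complex of finitely generated modules over the Noetherian ring $S\otimes_\kk R[z_v:v\in\cV]$.
\end{lem}

\begin{proof}
The actions commute with each other and with the maps of the complex. Each $V^m_c$ lies in a single $\ZZ^r/\Lambda$-graded component of $Q$, so it is finitely generated over $R$. By \eqref{eq:V} the module $\bigoplus_mF^m_i$ is generated by its summands with $m\leq e$. Finally $\bigoplus_m\tau_mQ$ is a quotient of $\bigoplus_mF^m_0$.
\end{proof}

\section{Examples}

Smaller polyhedra than that of Lemma~\ref{lem:exist} often suffice. Let $X$ be smooth and $h$ ample, and suppose that $L$ is a hyperplane
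\[\sum_{i\in I}a_i\gamma_i=\sum_{j\notin I}a_j\gamma_j\]
with positive integer coefficients. Call the common value $\varphi(\gamma)$, and take $\Pi=\{\gamma\in C:\varphi(\gamma)\geq a\}$, with $a>0$ chosen so that the vertices lie in $\Lambda_h$.

The bases are the complements of single indices. Those omitting an index in $I$ form one triangulation of the dual cone of $C$, and the rest form the other. A vertex $v$ of $\Pi$ is supported on a pair $i\in I$, $j\notin I$. Its normal cone is spanned by $\varphi$ and the coordinates other than $\ell_i,\ell_j$, so it lies in one cone of each triangulation. This gives (A2). Conditions (A1) and (A3) hold as in Lemma~\ref{lem:exist}, so $\Pi$ is an admissible truncated cone.

\begin{ex}
On the Hirzebruch surface $\mathbb F_2$, give $x,y,z,w$ the degrees $(1,0)$, $(-2,1)$, $(1,0)$, $(0,1)$, and take $h=(1,1)$. Then $\varphi=\gamma_x+\gamma_z=3\gamma_y+\gamma_w$. With $a=3$ the vertices are the exponents of $x^3y$ and $yz^3$, of degree $h$, and of $x^3w^3$ and $z^3w^3$, of degree $3h$. We get
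\[\bb_m=\angles{x,z}^{3m}\angles{y,w^3}^m.\]
Let $Q=S/\angles{x,y^2}$ and $A=\kk[z,w]$. As $A$-modules,
\begin{align*}
\trunc_{mh}(S)Q&=z^mw^mA\ \oplus\ yz^mw^{m-1}\angles{z^2,w}A,\\
\tau_mQ&=z^{3m}w^{3m}A\ \oplus\ yz^{3m}w^{3m-3}A.
\end{align*}
The first has depth $1$, hence projective dimension $3$ over $S$, for every $m$. The second is free over $A$ and has projective dimension $2$ over $S$.
\end{ex}

\begin{ex}
The threefold of \cite[Example~6.7]{CH25} can be graded so that $x_0,x_2$ have degree $(1,-1)$, while $x_3$ has degree $(1,0)$ and $x_1,x_4$ have degree $(0,1)$. For $h=(1,1)$ we have $\varphi=2\gamma_0+2\gamma_2+\gamma_3=\gamma_1+\gamma_4$, and $a=2$ gives
\[\bb_m=\angles{x_0,x_2,x_3^2}^m\angles{x_1,x_4}^{2m}.\]
The module with persistent homology in that example is $Q=S/\angles{x_0x_1,x_1x_2}$. Sorting monomials by divisibility by $x_1$, we find that $\tau_mQ$ has submodule and quotient
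\[x_1x_3^{2m}\angles{x_1,x_4}^{2m-1}\big(S/\angles{x_0,x_2}\big)\qquad\text{and}\qquad x_4^{2m}\angles{x_0,x_2,x_3^2}^m\big(S/\angles{x_1}\big).\]
Both have projective dimension $3=\dim X$.
\end{ex}

\section{Exactness and length}

\begin{thm}\label{thm:exact}
Let $\Pi$ be an admissible $\Lambda$-polyhedron. For $m\gg0$ the complex $F^m_\bullet$ is a free resolution of $\tau_mQ$, so $\pdim\tau_mQ\leq\dim L$. If no vertex of $\Pi$ lies in $M_\RR$, then $\pdim\tau_mQ\leq\dim L-1$ for $m\gg0$.
\end{thm}

Each of the two assertions rests on a lemma.

\begin{lem}\label{lem:local}
Let $v$ be a vertex of an admissible polyhedron. The direct limit of the complexes $0\gets\tau_mQ\gets F^m_\bullet$ under $z_v$ is exact.
\end{lem}

\begin{proof}
We begin by describing the limit. Put $\cL_v=\{\ell\in\cL:\ell(v)=a_\ell\}$. This subset of $N_v$ contains each $\ell_i$ with $v_i=0$. The polyhedra $m(\Pi-v)$ increase to the tangent cone
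\[T=\{\gamma\in L:\ell(\gamma)\geq0\text{ for }\ell\in\cL_v\}.\]
Identify the limit of $Q$ under multiplication by $x^v$ with $Q[x^{-v}]$, sending $q$ at stage $m$ to $x^{-mv}q$. Direct limits are exact, so the limit of the $\tau_mQ$ is a submodule of $Q[x^{-v}]$, and the limit of the $V^m_c$ is
\[W_c=\sum_{\lambda\in\Lambda,\ c+\lambda\subseteq T}x^{\fl c+\lambda}Q^\Lambda\ \subseteq\ Q[x^{-v}].\]
The limit $F^\infty_\bullet$ is given by the formulas of Construction~\ref{cons:F} with $W_c$ in place of $V^m_c$. The augmentation remains surjective. We must show that $H_i(F^\infty_\bullet)=0$ for $i>0$ and that $H_0(F^\infty_\bullet)\to Q[x^{-v}]$ is injective.

Next we split $F^\infty_\bullet$ as a complex of vector spaces. Assign to $x^\alpha\otimes W_c\,[c]$ the class of $\alpha+\ce c$ in $\ZZ^r/\Lambda$. The differential preserves this class, and the augmentation lands in the component of $Q[x^{-v}]$ of the same class. We may therefore treat one class $\beta+\Lambda$ at a time. Each summand of this class has a unique representative $c$ with $\alpha+\ce c=\beta$, and the condition $\alpha\geq0$ says that $c\subseteq Y_\beta$. So the part of $F^\infty_\bullet$ in this class is
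\begin{equation}\label{eq:strand}
\bigoplus_{c\subseteq Y_\beta}W_c\cdot c,\qquad\partial(q\cdot c)=\sum_{c'}\varepsilon(c,c')\,x^{\fl{c'}-\fl c}q\cdot c',
\end{equation}
with augmentation $q\cdot c\mapsto x^{\beta-\fl c}q$. The direct sum is now over cells, not orbits.

Write $c\preceq c'$ if $\fl{\ell(c)}\leq\fl{\ell(c')}$ for all $\ell\in\cL_v$. This relation is reflexive and transitive, and by \eqref{eq:faces} it holds when $c'$ is a face of $c$. Suppose $c\preceq c'$. The vector $\fl{c'}-\fl c$ is then nonnegative wherever $v$ vanishes, so $x^{\fl{c'}-\fl c}\in S[x^{-v}]$. Moreover $c+\lambda\subseteq T$ means that $\fl{\ell(c)}+\ell(\lambda)\geq0$ for all $\ell\in\cL_v$, and this implies $c'+\lambda\subseteq T$. Hence
\[x^{\fl{c'}-\fl c}\,W_c\subseteq W_{c'}.\]
Consequently any endomorphism of the integral cellular chains of $Y_\beta$ of the form $f(c)=\sum_{c'\succeq c}f_{cc'}c'$ lifts to \eqref{eq:strand} by
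\[q\cdot c\longmapsto\sum_{c'\succeq c}f_{cc'}\,x^{\fl{c'}-\fl c}q\cdot c'.\]
Lifting respects sums, composites, and the identity, and it takes the cellular boundary to the differential of \eqref{eq:strand}.

It remains to find a contraction which lifts. Let $p$ be the $0$-cell of Lemma~\ref{lem:peak}. For $c\subseteq Y_\beta$, the cells $c'\succeq c$ of $Y_\beta$ form the subcomplex
\[K_c=\{\gamma\in Y_\beta:\ell(\gamma)\geq\fl{\ell(c)}\text{ for }\ell\in\cL_v\}.\]
It is convex, contains $c$ and $p$, and contains $K_{c'}$ for each face $c'$ of $c$. Let $\pi$ be the chain map sending every $0$-cell to $p$ and all other cells to $0$. We apply the method of acyclic carriers. By induction on $\dim c$, choose a chain $H(c)$ in $K_c$ whose boundary is $c-\pi(c)-H(\partial c)$. This is possible because the latter is a reduced cycle in the acyclic complex $K_c$. Then
\[\partial H+H\partial=1-\pi,\]
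and all the maps in this identity lift.

It follows that \eqref{eq:strand} has no homology in positive degrees, and that each class in degree $0$ is represented by some $q\cdot p$. The augmentation sends $q\cdot p$ to $x^{\beta-\fl p}q$. Since $p_i=\beta_i$ whenever $v_i=0$, the monomial $x^{\beta-\fl p}$ is a unit in $S[x^{-v}]$. The augmentation is therefore injective on homology.
\end{proof}

\begin{lem}\label{lem:top}
Suppose that no vertex of $\Pi$ lies in $M_\RR$, and put $l=\dim L$. For $m\gg0$ the map $\kappa\otimes_S\partial\colon\kappa\otimes_SF^m_l\to\kappa\otimes_SF^m_{l-1}$ is injective for every residue field $\kappa$ of $S$.
\end{lem}

\begin{proof}
By the Artin--Rees lemma, $\bb^{m-e}Q\cap(0:_Q\bb)=0$ for $m\gg0$. Fix such an $m\geq e$. Let $\xi_i\in\kappa$ be the image of $x_i$, and let $x_i$ itself act on the second factor of $\kappa\otimes_\kk Q$. An element of the kernel is a $\Lambda$-periodic family of elements $q_c\in\kappa\otimes_\kk V^m_c$, indexed by the $l$-cells.

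Fix an $l$-cell $c$ and a vertex $v$. For a general point $\gamma\in c$, the segment from $\gamma$ to $\gamma+v$ avoids the cells of codimension at least two. Suppose that it passes from the $l$-cell $c_1$ through the wall $c'$ into the $l$-cell $c_2$. No coordinate decreases along the segment, since $v\geq0$. Thus $\ce{c'}=\ce{c_1}$ and $\fl{c'}=\fl{c_2}$. The only $l$-cells adjacent to $c'$ are $c_1$ and $c_2$, and $\varepsilon(c_1,c')=-\varepsilon(c_2,c')$. The vanishing of the $[c']$-component of the boundary therefore reads
\[x^{\fl{c_2}-\fl{c_1}}q_{c_1}=\xi^{\ce{c_2}-\ce{c_1}}q_{c_2}.\]
Combining these equations along the segment gives
\[x^vq_c=\xi^vq_{c+v}=\xi^vq_c.\]

If $\xi^v\neq0$, the finite set of degrees occurring in $q_c$ is contained in its own translate by $\deg x^v$. This degree has infinite order because $v\notin M_\RR$, so $q_c=0$. Whether or not $\xi^v$ vanishes, we conclude that $x^vq_c=0$.

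This holds for all $v$, so $q_c\in\kappa\otimes_\kk(0:_Q\bb)$. By \eqref{eq:V} we also have $q_c\in\kappa\otimes_\kk\bb^{m-e}Q$. Hence $q_c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The total homology of the complex in Lemma~\ref{lem:fg} is finitely generated. By Lemma~\ref{lem:local}, each of its elements is killed by a power of each $z_v$. A power of the ideal $\angles{z_v:v\in\cV}$ therefore kills the homology, so its $m$th summand vanishes for $m\gg0$. This is the first assertion.

Under the additional hypothesis, Lemma~\ref{lem:top} gives $\Tor^S_l(\kappa,\tau_mQ)=0$ for all residue fields $\kappa$ of $S$, where $l=\dim L$. Since $\tau_mQ$ is finitely generated, its projective dimension is less than $l$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be projective and simplicial, let $h$ be ample and Cartier, and let $\Pi$ be an admissible truncated cone, such as $\Pi_0+P_h$.
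\begin{enumerate}
\item For all $m\geq1$ we have $\widetilde{\tau_mQ}=\widetilde Q$.
\item For $m\gg0$ the complex $G^m_\bullet$ is a finite free resolution of $\tau_mQ$ of length at most $n$.
\item If $X$ is smooth and $\widetilde Q\neq0$, then $\pdim\tau_mQ=n$ for $m\gg0$.
\item For all $m\geq1$ the ideal $\tau_mS$ has a cellular resolution supported on $D_m$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Lemma~\ref{lem:basic}(2) to the vertices of $P_h$. Part (4) is Theorem~\ref{thm:cellular}.

For (2), the module $\bigoplus_m\tau_mQ$ is finitely generated over $S[z_v:v\in\cV]$ by Lemma~\ref{lem:basic}(1). Its Koszul homology $\bigoplus_m\Tor^S_\bullet(\kk,\tau_mQ)$ is thus finitely generated over $\kk[z_v:v\in\cV]$. Each $z_v$ raises weights by at most $b-1$. Hence $\Tor^S_\bullet(\kk,\tau_mQ)$ vanishes in weights greater than $bm$ for $m\gg0$.

Take $m$ large enough for this, for Theorem~\ref{thm:exact}, and for Lemma~\ref{lem:top}. The lemma applies because $C\cap M_\RR=0$ and $0\notin\Pi$. The complex $\kk\otimes_S(F^m_\bullet/F'_\bullet)$ is the part of $\kk\otimes_SF^m_\bullet$ in weights greater than $bm$, so it is exact. Now $F^m_\bullet/F'_\bullet$ is a bounded complex of free modules whose weights are bounded below. Nakayama's lemma, applied to a lowest nonzero homology module, shows that it is exact too. So $F'_\bullet$ resolves $\tau_mQ$. By Lemma~\ref{lem:top} the map $F'_{n+1}\to F'_n$ is injective after tensoring with $\kk$. It is therefore a split injection with free cokernel, which proves (2).

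For (3), the zero coordinates of each vertex of $\Pi$ form a cone of the fan, so $\bb\subseteq B$. Then $\tau_mQ\subseteq B^{m-e}Q$ for $m\geq e$, and the lower bound is Theorem~\ref{thm:lower} below.
\end{proof}

\begin{cor}\label{cor:ideal}
In the setting of Theorem~\ref{thm:main}, let $I$ be any homogeneous ideal. For $m\gg0$, both $\bb_m(S/I)$ and $I\cap\bb_m$ have projective dimension at most $n$.
\end{cor}

\begin{proof}
The first is $\tau_m(S/I)$, and the second is the kernel of the surjection $\tau_mS\to\tau_m(S/I)$.
\end{proof}

\section{Truncations on arbitrary toric varieties}

In this section $X$ need not be complete, quasiprojective, or simplicial. Put $g=n+\max_\sigma(|\sigma|-\dim\sigma)$, so that $g=n$ exactly when $X$ is simplicial.

\begin{lem}\label{lem:chart}
For each cone $\sigma$ there are a lattice and an admissible polyhedron whose truncations $\tau^\sigma_m$ have the following properties. For all $Q$ and $m$, the sheaf of $Q/\tau^\sigma_mQ$ vanishes on the chart of $\sigma$. For each $Q$ we have $\pdim\tau^\sigma_mQ\leq g$ when $m\gg0$.
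\end{lem}

\begin{proof}
Adjoin $|\sigma|-\dim\sigma$ standard basis vectors to $M$ to get a lattice $M'$, of rank at most $g$, for which $M'_\RR\to\RR^\sigma$ is surjective. Let $\Lambda=M'+\ZZ\hat\sigma$. The forms $\ell_i$ with $i\in\sigma$ are independent on $L$. Lifting $(1,\ldots,1)\in\RR^\sigma$ and adding a large multiple of $\hat\sigma$ gives (A1).

Take $\Pi=\Pi_0+t\hat\sigma$ with $t$ a positive integer. Its vertices can vanish only in coordinates belonging to $\sigma$, which gives (A3). By Lemma~\ref{lem:exist} it satisfies (A2) and contains a positive multiple of $\hat\sigma$. The claim about sheaves follows from Lemma~\ref{lem:basic}(2).

If $\hat\sigma\in M_\RR$ then $\dim L\leq g$. Otherwise $\dim L\leq g+1$, and we choose $t$ so that no vertex of $\Pi$ lies in $M_\RR$. This is possible because each vertex of $\Pi_0$ excludes at most one value of $t$. In both cases Theorem~\ref{thm:exact} gives the bound.
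\end{proof}

\begin{thm}\label{thm:general}
Let $\sigma_1,\ldots,\sigma_s$ be the maximal cones. For $\mathbf m=(m_1,\ldots,m_s)$ define a subfunctor of the identity by $\tau_{\mathbf m}Q=\sum_j\tau^{\sigma_j}_{m_j}Q$.
\begin{enumerate}
\item We have $\widetilde{\tau_{\mathbf m}Q}=\widetilde Q$. If each $m_j$ is sufficiently large in terms of $Q$ and $m_1,\ldots,m_{j-1}$, then $\pdim\tau_{\mathbf m}Q\leq g$.
\item There is a sequence $\mathbf m(1),\mathbf m(2),\ldots$, independent of $Q$, such that every $Q$ satisfies $\pdim\tau_{\mathbf m(i)}Q\leq g$ for $i\gg0$.
\item There is a cyclic module $Q$ with $\widetilde Q\neq0$ all of whose nonzero submodules have projective dimension at least $g$.
\end{enumerate}
\end{thm}

\begin{proof}
The equality of sheaves holds on every chart by Lemma~\ref{lem:chart}. Let $Q^{(j)}$ be the sum of the first $j$ terms defining $\tau_{\mathbf m}Q$. Truncation preserves surjections, so
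\[Q^{(j)}/Q^{(j-1)}=\tau^{\sigma_j}_{m_j}\big(Q/Q^{(j-1)}\big).\]
This has projective dimension at most $g$ for large $m_j$. The bound passes to extensions, which proves (1).

Every $Q$ comes by extension of scalars from a module defined over a finitely generated subfield of $\kk$. Extension of scalars commutes with $\tau_{\mathbf m}$ and preserves projective dimension. Up to isomorphism there are only countably many pairs consisting of a finitely generated field $\kk_0$ and a finitely generated graded $\kk_0[x_1,\ldots,x_r]$-module. List them, and use (1) to choose the entries of $\mathbf m(i)$ one after another so that the bound holds for the first $i$ pairs. This proves (2).

For (3), choose $\sigma$ attaining the maximum in $g$. Map $S$ to the group algebra $\kk[\Cl X]$ by sending $x_i$ to $0$ if $i\in\sigma$ and to the group element $\deg x_i$ otherwise. The image $Q$ has $Q[x^{-\hat\sigma}]_0=\kk$, so $\widetilde Q\neq0$. The Krull dimension of $Q$ is the rank of the group generated by the $\deg x_i$ with $i\notin\sigma$. The relations among these degrees form the kernel of $M\to\ZZ^\sigma$, so the rank is
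\[(r-|\sigma|)-(n-\dim\sigma)=r-g.\]
Every nonzero submodule of $Q$ thus has codimension at least $g$, and hence projective dimension at least $g$.
\end{proof}

\section{Limits on truncation}

Theorem~\ref{thm:general}(3) shows that our bound is attained by some module. On a smooth complete variety it is attained by every sufficiently deep truncation of every module with nonzero sheaf.

\begin{thm}\label{thm:lower}
Let $X$ be smooth and complete and let $\widetilde Q\neq0$. There is a $j$ such that every graded submodule $Q'\subseteq B^jQ$ with $\widetilde{Q'}=\widetilde Q$ has $\pdim Q'\geq n$.
\end{thm}

\begin{proof}
Let $U=\Spec S\setminus V(B)$. Since $X$ is smooth, the quotient map $\pi\colon U\to X$ is flat and affine, with $Q|_U=\pi^*\widetilde Q$ and $\pi_*\oh_U=\bigoplus_d\oh_X(d)$. Hence $\Ext^n_U(Q|_U,\oh_U)$ has each $\Ext^n_X(\widetilde Q,\omega_X(-d))$ as a summand. By Serre duality this summand is dual to $H^0(X,\widetilde Q(d))$, which is nonzero for some $d$.

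Deligne's formula \cite[Proposition~4]{Del66} states that $\varinjlim_j\Hom_S(B^jQ,E)=\Hom_U(Q|_U,E|_U)$ for every $S$-module $E$. Applied to an injective resolution of $S$, it gives
\[\varinjlim_j\Ext^n_S(B^jQ,S)=\Ext^n_U(Q|_U,\oh_U)\neq0.\]
Choose $j$ so that the restriction map $\Ext^n_S(B^jQ,S)\to\Ext^n_U(Q|_U,\oh_U)$ is nonzero. For $Q'$ as in the statement we have $Q'|_U=Q|_U$, so this map factors through $\Ext^n_S(Q',S)$. The latter is therefore nonzero.
\end{proof}

Finally we explain why we changed the polytope and why we do not ask for exactness. The second point makes precise the tension between submodules and exactness noted in \cite[Remark~6.2]{CH25}. A smooth projective toric variety on which every effective divisor is nef is a product of projective spaces \cite{FS09}, so the next theorem applies to all other smooth projective toric varieties.

\begin{thm}\label{thm:flat}
Let $X$ be smooth and projective, and suppose that some $\deg x_i$ is not nef.
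\begin{enumerate}
\item There is a cyclic module $Q$ such that $\trunc_d(S)Q$ and $\angles{S_d}Q$ have projective dimension greater than $n$ for every ample $d$.
\item No sequence of subfunctors $\theta_m$ of the identity has all of the following properties: $\widetilde{\theta_mQ}=\widetilde Q$ for all $Q$; each $B$-torsion module is sent to $0$ for $m\gg0$; each short exact sequence remains exact for $m\gg0$.
\end{enumerate}
\end{thm}

\begin{proof}
The linear system of $\deg x_i$ has a torus-fixed base point, corresponding to a maximal cone $\sigma\ni i$. Rename the variables outside $\sigma$ as $t_1,\ldots,t_\rho$, where $\rho=r-n$. Their degrees identify $\Pic X$ with $\ZZ^\rho$. Let $a=\deg x_i$. Some entry of $a$ is negative, since otherwise $t^a$ would be a section not vanishing at the base point. Some entry is positive, since $x_i$ has positive weight. Put $A=\kk[t_1,\ldots,t_\rho]$ and
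\[Q=S/\angles{x_i^2,\ x_j:j\in\sigma\setminus\{i\}}=A\oplus x_iA.\]

(1) The points of $P_d$ which vanish on $\sigma\setminus\{i\}$ form an edge of lattice length at least $1$. They are the exponents of the expressions $x_i^st^{d-sa}$, with $s$ in an interval containing $[0,1]$. Hence $\trunc_d(S)Q=t^dA\oplus x_iJ$, where
\[J=\angles{t^{\ce{d-sa}}:0\leq s\leq1}\subseteq A.\]
The same holds for $\angles{S_d}Q$ with $s$ restricted to $\{0,1\}$. If $J$ were principal, some $s$ would satisfy both $d-sa\leq d$ and $d-sa\leq d-a$. The negative entry of $a$ forces $s=0$ and the positive entry forces $s=1$. So $J$ is not free over $A$, and both modules have depth less than $\rho$. By the Auslander--Buchsbaum formula their projective dimensions exceed $r-\rho=n$.

(2) Regard $A$ and $t^aA$ as graded $S$-submodules of $\kk[t_1^{\pm1},\ldots,t_\rho^{\pm1}]$, on which the variables in $\sigma$ act by zero. Then $Q/x_iQ\cong A$ and $x_iQ\cong t^aA$. Both $A$ and $t^aA$ contain $A\cap t^aA$ with $B$-torsion quotient. If the $\theta_m$ existed, then for large $m$ we would have
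\[\theta_mA=\theta_m(A\cap t^aA)=\theta_m(t^aA).\]
Let $E\subseteq\ZZ^\rho_{\geq0}$ be the set of degrees in which this module is nonzero. It is nonempty because $\widetilde A\neq0$.

We may also assume that $\theta_m$ is exact on $0\to x_iQ\to Q\to A\to0$. Given $d\in E$, lift $t^d$ to $q\in\theta_mQ$. Then $x_iq=x_it^d$ is a nonzero element of $\theta_mQ\cap x_iQ=\theta_m(x_iQ)$, so $d+a\in E$. Iterating contradicts $E\subseteq\ZZ^\rho_{\geq0}$, because $a$ has a negative entry.
\end{proof}

\begin{thebibliography}{BCSY25}

\bibitem[BCS21]{BCS21} J. Bruce, L. Cranton Heller, and M. Sayrafi, \emph{Characterizing multigraded regularity on products of projective spaces}, arXiv:2110.10705.

\bibitem[BCSY25]{BCSY25} C. Berkesch, L. Cranton Heller, G. G. Smith, and J. Yang, \emph{Cellular free resolutions for normalizations of toric ideals}, arXiv:2512.17871.

\bibitem[BE24]{BE24} M. K. Brown and D. Erman, \emph{A short proof of the Hanlon--Hicks--Lazarev Theorem}, Forum Math. Sigma 12 (2024).

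\bibitem[BES20]{BES20} C. Berkesch, D. Erman, and G. G. Smith, \emph{Virtual resolutions for a product of projective spaces}, Algebr. Geom. 7 (2020).

\bibitem[BiS92]{BiS92} L. J. Billera and B. Sturmfels, \emph{Fiber polytopes}, Ann. of Math. 135 (1992).

\bibitem[BPS01]{BPS01} D. Bayer, S. Popescu, and B. Sturmfels, \emph{Syzygies of unimodular Lawrence ideals}, J. Reine Angew. Math. 534 (2001).

\bibitem[Bro79]{Bro79} M. Brodmann, \emph{The asymptotic nature of the analytic spread}, Math. Proc. Cambridge Philos. Soc. 86 (1979).

\bibitem[BS98]{BS98} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998).

\bibitem[CH25]{CH25} L. Cranton Heller, \emph{Explicit constructions of short virtual resolutions of truncations}, arXiv:2501.06960.

\bibitem[CLS11]{CLS11} D. A. Cox, J. B. Little, and H. K. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

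\bibitem[Del66]{Del66} P. Deligne, \emph{Cohomologie \`a support propre et construction du foncteur $f^!$}, appendix to R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[EES15]{EES15} D. Eisenbud, D. Erman, and F.-O. Schreyer, \emph{Tate resolutions for products of projective spaces}, Acta Math. Vietnam. 40 (2015).

\bibitem[FS09]{FS09} O. Fujino and H. Sato, \emph{Smooth projective toric varieties whose nontrivial nef line bundles are big}, Proc. Japan Acad. Ser. A 85 (2009).

\bibitem[FSS26]{FSS26} D. Favero, M. Sapronov, and D. Stevanovich, \emph{Comparing grade restriction windows to Cox windows}, arXiv:2611.16034.

\bibitem[HHL24]{HHL24} A. Hanlon, J. Hicks, and O. Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi 12 (2024).

\bibitem[KSZ91]{KSZ91} M. M. Kapranov, B. Sturmfels, and A. V. Zelevinsky, \emph{Quotients of toric varieties}, Math. Ann. 290 (1991).

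\bibitem[RG71]{RG71} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[Yan21]{Yan21} J. Yang, \emph{Virtual resolutions of monomial ideals on toric varieties}, Proc. Amer. Math. Soc. Ser. B 8 (2021).

\bibitem[Yan26]{Yan26} J. Yang, \emph{Constructing toric diagonal modules with short linear resolutions}, arXiv:2611.27025.

\end{thebibliography}

\end{document}
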